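\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\lxr}{\longrightarrow}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\Rec}{\mathsf{Rec}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\supp}{\mathsf{supp}}

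\begin{document}

\title[Posets of recollements]{Every Bounded Poset is a Poset of Recollements of a Derived Module Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which posets occur as the poset of all recollements of the derived category of a ring by derived categories of rings: they are exactly the posets with a least and a greatest element. Finite posets are realised by finite dimensional algebras over any field. The realisation is hereditary, in the sense that the outer terms of each recollement realise the two corresponding intervals. Hence the stratifications are described by the maximal chains. Moreover, every recollement involved is derived from a recollement of module categories induced by an idempotent element.
\end{abstract}
\maketitle

\section{Introduction}

A recollement presents a category as glued from a subcategory and the corresponding quotient. The notion is due to Beilinson, Bernstein and Deligne (\cite{BBD}), and it is used in representation theory both for module categories and for their derived categories. For module categories the situation is well understood. Answering a question of Kuhn (\cite{Kuhn}), Psaroudakis and Vit\'oria proved in \cite{PV} that a recollement of three module categories always comes from an idempotent element, up to Morita equivalence. For a finite dimensional algebra with $n$ simple modules, their results identify the recollements of the module category with the subsets of an $n$-element set. In particular, all maximal chains of recollements have length $n$.

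The corresponding problem for the derived category $\D(A)$ of a ring $A$ is to describe the poset $\Rec(A)$ of its recollements by derived categories of rings, and the stratifications obtained by iterating them. The indecomposable pieces are the derived simple rings, first studied by Wiedemann (\cite{Wie}). Angeleri H\"ugel, Koenig and Liu asked how far stratifications behave like composition series, and proved Jordan--H\"older theorems for hereditary artin algebras and for piecewise hereditary algebras (\cite{AKL1}, \cite{AKL2}). Liu and Yang did so for group algebras of finite groups (\cite{LY}). Counterexamples to uniqueness were found by Chen and Xi for general rings (\cite{CX}), by Angeleri H\"ugel, Koenig, Liu and Yang for finite dimensional algebras (\cite{AKLY1}), and by Kalck for quasi-hereditary algebras (\cite{Kalck}). It is also known that a recollement of derived module categories need not come from an idempotent element (\cite{AKLY2}).

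These examples refute particular statements. They leave open whether the recollements of a derived module category obey some weaker law. For instance, one could hope that they form a lattice, or that a refinement theorem holds when all of them come from idempotent elements. Our main result shows that there is no law of this kind. Recall that a poset is \textbf{bounded} if it has a least element $0$ and a greatest element $1$. The two trivial recollements make $\Rec(A)$ bounded, and this is the only restriction.\\

\noindent\textbf{Theorem} [Theorem \ref{main}, Corollary \ref{strat}]
\textit{Let $k$ be a field and $P$ a bounded poset, of any cardinality. There is a $k$-algebra $A$ with $\Rec(A)\cong P$, which is finite dimensional if $P$ is finite. The outer terms of the recollement labelled by $r\in P$ have posets of recollements $[0,r]$ and $[r,1]$, and the same holds for all iterated outer terms. All of these recollements are induced by idempotent elements. The sequences of factors of the finite stratifications of $\D(A)$ are those given by the finite maximal chains of $P$.}\\

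The difficulty lies in excluding unwanted recollements. The right hand term of a recollement may be generated by any compact complex without self-extensions, and the left hand term may become a derived module category through any tilting object. We control both by adding arrows that can occur only at the beginning or only at the end of a path. They create a large two-sided socle without changing the relevant derived quotients. The poset itself is encoded by zero relations and commutativity relations, which express the two axioms for a prime ideal in the lattice of up-sets of $P$.

Some ingredients are adapted from earlier work. Comparing the extreme terms of a minimal complex is a familiar way of proving derived simplicity (see \cite{Wie}, \cite{LY}, \cite{Li}). The way in which we add arrows resembles the dual extensions of Xi (\cite{Xi}) and the twisted tensor products used by Orlov (\cite{Orlov}). The recovery of a poset from its up-sets is Birkhoff duality, in its profinite form (see \cite[Chapter VI]{Joh}). Our results concern unbounded derived categories, and they do not carry over to algebras of finite global dimension (see Remark \ref{limits}).

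We proceed as follows. In Section 2 we recall recollements, derived quotients and algebras of locally constant functions. Section 3 treats compact objects without negative self-extensions over dg algebras with a large socle. In Section 4 we attach a dg algebra to a poset and compute its derived quotients. Section 5 contains the classification of its recollements and stratifications.

\section{Preliminaries}

Throughout, $k$ is a field. Rings are unitary, the zero ring is allowed, and modules are right modules unless stated otherwise. Dg algebras are graded cohomologically. For a ring or dg algebra $R$, we write $\D(R)$ for its unbounded derived category and $\Loc(X)$ for the localising subcategory generated by an object $X$.

\subsection{Recollements and stratifications}
A \textbf{recollement} of $\D(A)$ by rings $B$ and $C$ is a diagram of triangle functors
\[
\xymatrix@C=0.5cm{
\D(B) \ar[rrr]^{i_*} &&& \D(A) \ar[rrr]^{j^*} \ar@/_1.5pc/[lll]_{i^*} \ar@/^1.5pc/[lll]_{i^!} &&& \D(C) \ar@/_1.5pc/[lll]_{j_!} \ar@/^1.5pc/[lll]_{j_*}
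}
\]
in which $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$, $j_!$ and $j_*$ are fully faithful, and $\Image i_*=\Ker j^*$. We call $B$ the \textbf{left term} and $C$ the \textbf{right term}. Since $j^*$ preserves coproducts, the object $X=j_!(C)$ is compact. Moreover,
\begin{equation}\label{basic}
\Hom_{\D(A)}(X,X[n])=0\ \ (n\neq0),\qquad \Image j_!=\Loc(X),\qquad \D(B)\simeq\D(A)/\Loc(X).
\end{equation}
Two recollements of $\D(A)$ are \textbf{equivalent} if they have the same subcategory $\Image j_!$. This subcategory determines $\Image i_*$ and $\Image j_*$ by taking right orthogonals.

\begin{defn}
We denote by $\Rec(A)$ the set of equivalence classes of recollements of $\D(A)$ by rings, ordered by inclusion of the subcategories $\Image j_!$.
\end{defn}

This poset depends only on the triangulated category $\D(A)$. Its least and greatest elements are the \textbf{trivial} recollements, with $C=0$ and with $B=0$. A nonzero ring is \textbf{derived simple} if it has no other recollements. A \textbf{finite stratification} of $\D(A)$ is defined recursively. If $A$ is derived simple, it consists of the single \textbf{factor} $A$. Otherwise it consists of a nontrivial recollement together with finite stratifications of $\D(C)$ and $\D(B)$, and its factors are those of $\D(C)$ followed by those of $\D(B)$. Its \textbf{length} is the number of factors.

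\subsection{Derived quotients}
Let $R$ be a dg $k$-algebra. By an idempotent of $R$ we mean an idempotent cycle of degree zero. For an idempotent $e$, consider the complex of bimodules
\[
Q(R,e)=\cone\big(Re\Lotimes_{eRe}eR\lxr R\big).
\]
We use the following standard facts.

\begin{prop}[\cite{Keller}, \cite{Neeman}, \cite{DG}]\label{standard}
Let $e$ be an idempotent of a dg algebra $R$.
\begin{enumerate}
\item The functor $Y\mapsto Ye$ is an equivalence $\Loc(eR)\lxr\D(eRe)$.
\item The quotient functor $\D(R)\lxr\D(R)/\Loc(eR)$ preserves coproducts and compact objects. For every idempotent $f$ of $R$,
\[
\Hom_{\D(R)/\Loc(eR)}(fR,fR[n])\cong H^n\big(fQ(R,e)f\big).
\]
\item If the canonical map $Q(R,e)\lxr R/ReR$ is a quasi-isomorphism, then $-\Lotimes_RR/ReR$ induces an equivalence $\D(R)/\Loc(eR)\lxr\D(R/ReR)$.
\end{enumerate}
\end{prop}

Here (iii) follows from (ii). Indeed, the induced functor preserves coproducts, sends a compact generator to a compact generator, and is bijective on its graded endomorphisms.

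\begin{exam}[\cite{CPS}]\label{stratifying}
Let $A$ be an ordinary algebra. The ideal $AeA$ is \textbf{stratifying} if multiplication $Ae\Lotimes_{eAe}eA\lxr AeA$ is a quasi-isomorphism. Equivalently, $Q(A,e)$ has cohomology only in degree zero. By Proposition \ref{standard}(ii), this means that $A$ has no self-extensions in $\D(A)/\Loc(eA)$. In this case, deriving the six functors of the recollement of module categories attached to $e$ gives a recollement of $\D(A)$. It has left term $A/AeA$, right term $eAe$, and $\Image j_!=\Loc(eA)$. We say that it is \textbf{induced by the idempotent element $e$}.
\end{exam}

\subsection{Locally constant functions and quivers}\label{functions}
Let $V$ be a profinite space and $E$ the algebra of locally constant functions $V\lxr k$. A reader interested only in finite dimensional algebras may take $V$ finite and $E=k^V$ throughout.

The idempotents of $E$ are the characteristic functions $e_S$ of the clopen subsets $S\subseteq V$. The ring $E$ is commutative and von Neumann regular. Hence all $E$-modules are flat, and a perfect complex over $E$ has finitely generated projective cohomology. A finitely generated projective $E$-module $W$ is a finite direct sum of modules $e_SE$. The union of these sets $S$ is a clopen set $\supp W$. If $W'$ is another such module and $M$ is an $E$-bimodule, then
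\begin{equation}\label{support}
\Hom_E(W',W\otimes_EM)\neq0\iff e_{\supp W}\,M\,e_{\supp W'}\neq0 .
\end{equation}

Let $\mathsf Q$ be a graded quiver with vertex set $V$. Its arrows form a set, with no topology, and paths are composed from left to right. We put
\[
E\langle\mathsf Q\rangle=E\oplus\bigoplus_w kw,
\]
where $w$ runs through the paths of positive length. The product of two paths is their concatenation if this is defined, and zero otherwise. For $\varphi\in E$ and a path $w$ from $u$ to $v$, we set $\varphi w=\varphi(u)w$ and $w\varphi=\varphi(v)w$. For finite $V$ this is the usual path algebra. Since $E$ separates the points of $V$, the space $kw\otimes_Ekw'$ is one-dimensional if $w$ and $w'$ are composable, and zero otherwise.

\section{Dg algebras with a large socle}

In this section $V$ is a profinite space and $E$ is as in \ref{functions}.

\begin{defn}\label{large}
Let $R=E\oplus J$ be a dg algebra concentrated in finitely many non-positive degrees, where $E$ is a subalgebra in degree zero and $J$ is a nilpotent dg ideal. We say that $R$ has a \textbf{large socle} if there is a direct summand $Z$ of $J$, as a complex of $E$-bimodules, such that
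\begin{enumerate}
\item $JZ=0=ZJ$;
\item for all clopen $K,L\subseteq V$ and all $n$, if $H^n(e_KRe_L)\neq0$ then $H^n(e_KZe_L)\neq0$.
\end{enumerate}
\end{defn}

Fix such an $R$ and a compact object $X$ of $\D(R)$. Put $W^a=H^a(X\Lotimes_RE)$. These are finitely generated projective $E$-modules, almost all zero. We regard $W^a$ as placed in degree $a$, and we write $W=\bigoplus_aW^a$. We first recall the construction of minimal models.

\begin{lem}\label{minimal}
The object $X$ is isomorphic to a dg module $(W\otimes_ER,\ 1\otimes d+\delta)$, where $\delta$ is $R$-linear and $\delta(W^b)\subseteq\bigoplus_{a>b}W^a\otimes_EJ$ for all $b$.
\end{lem}
\begin{proof}
Suppose that $X\neq0$, and let $t$ be maximal with $H^t(X)\neq0$. Then $W^a=0$ for $a>t$, and $W^t=H^t(X)\otimes_{H^0(R)}E$. This module is nonzero because $J$ is nilpotent. In particular, $W=0$ forces $X=0$, and we may use induction on the number of nonzero $W^a$.

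As $W^t$ is projective, its identity lifts to an $E$-linear map into the cycles of degree $t$ of $X$. This gives a morphism $W^t\otimes_ER\lxr X$. Its cone $X'$ is compact, and $H^*(X'\Lotimes_RE)=\bigoplus_{a<t}W^a$. By induction we may assume that $X'$ has the required form. In particular, it is homotopically projective. Then $X$ is isomorphic to the cone of a dg module map $X'[-1]\lxr W^t\otimes_ER$. Modulo $J$, this map is the connecting homomorphism $W^{t-1}\lxr W^t$. It vanishes because $W^t\lxr H^t(X\Lotimes_RE)$ is injective. Hence the cone has the required form.
\end{proof}

\begin{lem}\label{degrees}
Suppose that $\Hom_{\D(R)}(X,X[m])=0$ for all $m<0$, and put $K_a=\supp W^a$. Then $H^n(e_{K_a}Re_{K_b})=0$ whenever $a-b+n<0$.
\end{lem}
\begin{proof}
Take $X$ as in Lemma \ref{minimal}. Its endomorphism complex is
\[
\bigoplus_{a,b}\Hom_E(W^b,W^a\otimes_ER),
\]
with differential the sum of the one induced by $d$ and the graded commutator with $\delta$. The first part preserves $a-b$, and the second increases it. Filtering by $a-b$ gives a finite filtration. The first page of its spectral sequence is the sum of the spaces
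\begin{equation}\label{page}
\Hom_E\big(W^b,W^a\otimes_EH^n(R)\big),\qquad\text{in total degree }a-b+n.
\end{equation}
By \eqref{support}, we must show that this page vanishes in negative total degrees.

Suppose not. Let $m<0$ be the least total degree in which it is nonzero, and choose a nonzero term \eqref{page} with $a-b+n=m$. By \eqref{support} and Definition \ref{large}(ii), its direct summand $\Hom_E(W^b,W^a\otimes_EH^n(Z))$ is nonzero. Represent a nonzero element of this summand by a $d$-cycle $f\in\Hom_E(W^b,W^a\otimes_EZ)$. Since $\delta$ has coefficients in $J$, we have $\delta f=0=f\delta$. Thus $f$ is a cycle of the endomorphism complex. Its class is nonzero on the first page, and it is never hit by a differential because that page vanishes in total degree $m-1$. Therefore $f$ gives a nonzero morphism $X\lxr X[m]$, a contradiction.
\end{proof}

The first part of the next result will be applied to the right term of a recollement, and the second part to the left term.

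\begin{prop}\label{rigid}
Let $R$ have a large socle, and let $X$ be a compact object of $\D(R)$ with $\Hom_{\D(R)}(X,X[m])=0$ for all $m<0$.
\begin{enumerate}
\item Suppose that $e_KH^0(R)e_L\neq0$ for all nonempty clopen sets $K$ and $L$. Then $\Loc(X)=\Loc(e_SR)$ for some clopen set $S$.
\item Suppose that there is a point $o\in V$ such that $e_KH^0(R)e_L\neq0\neq e_LH^0(R)e_K$ for all nonempty clopen sets $K$ and $L$ with $o\in L$. If $\Loc(X)=\D(R)$, then $H^n(R)=0$ for all $n\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $K_a$ and $K_b$ are nonempty, then Lemma \ref{degrees} with $n=0$ gives $a\geq b$. By symmetry $a=b$. Hence $W$ is concentrated in at most one degree, $\delta=0$, and we may take $S=\supp W$.

(ii) The object $X\Lotimes_RE$ generates $\D(E)$, so the sets $K_a$ cover $V$. Choose $b$ with $o\in K_b$. If $K_a$ is nonempty, then Lemma \ref{degrees} gives $a\geq b$ and $b\geq a$. Thus $K_b=V$. Now the lemma with $a=b$ shows that $H^n(R)=0$ for $n<0$.
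\end{proof}

\section{The dg algebra of a poset}

From now on, $P$ is a bounded poset with $0\neq1$.

\subsection{Up-sets}
Let $\F$ be the set of upward closed subsets $F\subseteq P$ with $1\in F$ and $0\notin F$. It is a closed subspace of $\{0,1\}^P$, and hence profinite. It is stable under nonempty unions and intersections. For $r\in P$ put
\[
\U_r=\{F\in\F: r\notin F\},\qquad {\uparrow}r=\{p\in P:p\geq r\},\qquad H_r=\{p\in P:p\not\leq r\}.
\]
The set $\U_r$ is clopen. If $r\neq0$, then ${\uparrow}r$ is the smallest member of $\F$ containing $r$. If $r\neq1$, then $H_r$ is the largest member of $\U_r$.

\begin{lem}\label{prime}
Let $\U\subseteq\F$ be a clopen set such that $F\in\U$ whenever $F\in\F$ is contained in a member of $\U$. Then $\U=\U_r$ for some $r\in P$ if and only if the following hold for all $F,G\in\F$:
\begin{enumerate}
\item[(a)] if $F\in\U$ and $G\in\U$, then $F\cup G\in\U$;
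\item[(b)] if $F\cap G\in\U$, then $F\in\U$ or $G\in\U$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $\U_r$ satisfies (a) and (b). Conversely, assume (a) and (b). If $\U$ is empty, then $\U=\U_1$. Otherwise, let $H$ be the union of all members of $\U$. By (a), these members form a directed family, which converges to $H$. Since $\U$ is closed, $H\in\U$.

We have $H=\bigcap_{r\notin H}H_r$, and the nonempty finite subintersections converge to $H$. Since $\U$ is open, one of them lies in $\U$. By (b), $H_r\in\U$ for some $r\notin H$. Then $H=H_r$, and $\U=\{F\in\F:F\subseteq H_r\}=\U_r$.
\end{proof}

Let $V=\F\times\{0,1,2,3,4\}$, and let $E$ be its algebra of locally constant functions. We call $i$ the \textbf{level} of the vertex $(F,i)$. Define a preorder on $V$ by
\[
(F,i)\preceq(G,j)\iff F\supseteq G .
\]
A subset $S\subseteq V$ is \textbf{lower} if $u\preceq v$ and $v\in S$ imply $u\in S$. The lower clopen sets are exactly the complements of the sets $\U\times\{0,\dots,4\}$, with $\U$ as in the first sentence of Lemma \ref{prime}. Among them are the sets
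\[
S_r=\{(F,i)\in V:r\in F\}\qquad(r\in P).
\]
We have $S_0=\varnothing$ and $S_1=V$, and
\begin{equation}\label{order}
S_p\subseteq S_q\iff p\leq q .
\end{equation}
Indeed, if $p\not\leq q$, then $H_q$ is a member of $\F$ which contains $p$ but not $q$.

\subsection{The construction}
We define a graded quiver $\mathsf Q$ with vertex set $V$. It has the following four families of arrows, all of which are distinct.
\begin{enumerate}
\item[(Q1)] For each pair $u\preceq v$, including $u=v$, there are arrows $x_{vu}\colon v\to u$ and $y_{uv}\colon u\to v$.
\item[(Q2)] For each pair $(F,G)\in\F\times\F$, there are arrows $(F,0)\to(G,1)$ and $(F,3)\to(G,4)$.
\item[(Q3)] For each pair $(F,G)\in\F\times\F$, there are three arrows
\[
\xymatrix{(F,1)\ar[r]^-{a}\ar@/_1.4pc/@{-->}[rr]_-{z}&(F\cup G,2)\ar[r]^-{b}&(G,3).}
\]
\item[(Q4)] For each pair $(F,G)\in\F\times\F$, there are five arrows
\[
\xymatrix@R=0.35cm{&(F,2)\ar[dr]^-{b'}&\\
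(F\cap G,1)\ar[ur]^-{a'}\ar[dr]_-{a''}\ar@{-->}[rr]^-{z'}&&(F\cap G,3).\\
&(G,2)\ar[ur]_-{b''}&}
\]
\end{enumerate}
The dashed arrows have degree $-1$, and all other arrows have degree $0$. In each copy of (Q3) and (Q4) we set
\[
dz=ab,\qquad dz'=a'b'-a''b''.
\]
This makes $E\langle\mathsf Q\rangle$ a dg algebra. We call the arrows in (Q1) \textbf{$x$-arrows} and \textbf{$y$-arrows}, and all others \textbf{inner arrows}.

\begin{defn}
A path $\alpha\beta$ of length two is \textbf{forbidden} if $\beta$ is an $x$-arrow or $\alpha$ is a $y$-arrow. We denote by $\Gamma$ the quotient of $E\langle\mathsf Q\rangle$ by the ideal generated by the forbidden paths.
\end{defn}

This ideal is stable under $d$, so $\Gamma$ is a dg algebra. We have $\Gamma=E\oplus J$, where $J$ has a basis consisting of the paths of positive length of the form
\begin{equation}\label{shape}
(\text{at most one $x$-arrow})\,(\text{inner arrows})\,(\text{at most one $y$-arrow}).
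\end{equation}
Inner arrows raise the level. Hence $J^7=0$, and $\Gamma$ is concentrated in degrees $-1$ and $0$. If $P$ is finite, then $\Gamma$ is finite dimensional.

For clopen sets $S\subseteq T\subseteq V$, put
\[
\Gamma_S=\Gamma/\Gamma e_S\Gamma,\qquad\Gamma_{S,T}=e_T\Gamma_Se_T .
\]
Thus $\Gamma_{S,T}$ is the direct sum of the algebra of locally constant functions on $T\setminus S$ and a nilpotent dg ideal. A basis of this ideal consists of the paths \eqref{shape} which avoid $S$ and have both endpoints in $T$.

\begin{lem}\label{haslarge}
The dg algebra $\Gamma_{S,T}$ has a large socle.
\end{lem}
\begin{proof}
Let $Z$ be spanned by the basis paths which begin with an $x$-arrow and end with a $y$-arrow. The differential changes only inner arrows, so $Z$ is a direct summand as a complex of bimodules. It is annihilated on both sides by all paths of positive length.

Fix $u,v\in T\setminus S$. The complex spanned by the basis paths from $u$ to $v$ splits into four summands, according to the presence of an $x$-arrow and of a $y$-arrow. Adding the loop $x_{uu}$ or $y_{vv}$ where such an arrow is missing identifies each summand with a direct summand of the $(u,v)$-component of $Z$. This proves Definition \ref{large}(ii) for cohomology coming from paths. The remaining cohomology comes from functions, and it contributes only when $n=0$ and $K\cap L$ contains a vertex $u$. In that case $x_{uu}y_{uu}$ gives a nonzero class in $H^0(e_KZe_L)$.
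\end{proof}

The next lemma explains the choice of the inner arrows.

\begin{lem}\label{discrete}
Let $S$ be a lower clopen set, with complement $\U\times\{0,\dots,4\}$.
\begin{enumerate}
\item If $S=S_r$ for some $r\in P$, then $H^{-1}(\Gamma_S)=0$.
\item Otherwise, for every $H\in\U$ there is a path from $(H,0)$ to $(H,4)$ which represents a nonzero class in $H^{-1}(\Gamma_S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Gamma_S$ vanishes in degree $-2$, the group $H^{-1}(\Gamma_S)$ is the kernel of $d$ in degree $-1$. An arrow $z$ in (Q3) is a nonzero cycle of $\Gamma_S$ precisely when $F,G\in\U$ and $F\cup G\notin\U$. An arrow $z'$ in (Q4) is a nonzero cycle precisely when $F\cap G\in\U$ and $F,G\notin\U$. By Lemma \ref{prime}, some dashed arrow is a nonzero cycle if and only if $S$ is not of the form $S_r$.

If there is such an arrow, we multiply it on both sides by arrows from (Q2) and obtain (ii). Suppose that there is none. A basis path of degree $-1$ contains exactly one dashed arrow, so its differential is a nonzero combination of basis paths. Different dashed arrows involve different arrows in their differentials. Hence the differentials of distinct basis paths involve disjoint sets of basis paths. Thus $d$ is injective in degree $-1$, which proves (i).
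\end{proof}

\subsection{Derived quotients of $\Gamma$}
For a clopen set $S$, put $\LL_S=\Loc(e_S\Gamma)\subseteq\D(\Gamma)$. If $S\subseteq T$, then $\LL_T/\LL_S$ is the localising subcategory of $\D(\Gamma)/\LL_S$ generated by the compact object $e_T\Gamma$. Its behaviour depends on whether or not $S$ is lower. Since all $E$-modules are flat, we may compute derived tensor products using reduced bar complexes relative to $E$.

\begin{prop}\label{lower}
Let $S\subseteq T$ be clopen sets, with $S$ lower. There is a triangle equivalence
\[
\LL_T/\LL_S\lxr\D(\Gamma_{S,T})
\]
which sends $e_{S'}\Gamma$ to $e_{S'}\Gamma_{S,T}$ for every clopen set $S'\subseteq T$.
\end{prop}
\begin{proof}
Write $e=e_S$ and $I=\Gamma e\Gamma$. Let $N=E(1-e)$, viewed as a left $\Gamma$-module on which $J$ acts by zero. We first show that
\begin{equation}\label{vanishing}
I\Lotimes_\Gamma N=0 .
\end{equation}
The left hand side is the total complex of the bar construction with terms $I\otimes_EJ^{\otimes_Em}\otimes_EN$, for $m\geq0$. Both the bar degree $-m$ and the internal degree are non-positive. It is therefore enough to prove exactness for the bar differential alone.

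The ideal $I$ is the sum of $eE$ and the span of the basis paths which meet $S$, and $eE\otimes_EN=0$. Concatenating the tensor factors, we decompose the complex into a direct sum indexed by the paths
\[
v_0\xrightarrow{\ \alpha_1\ }v_1\xrightarrow{\ \alpha_2\ }\cdots\xrightarrow{\ \alpha_n\ }v_n
\]
in $\mathsf Q$ which meet $S$ and satisfy $v_n\notin S$. These paths may contain forbidden subpaths. Fix one of them. Let $s$ be the least index with $v_s\in S$, so that $s\leq n-1$. Let $\Phi$ be the set of indices $t\in\{1,\dots,n-1\}$ for which $\alpha_t\alpha_{t+1}$ is forbidden.

A basis element of the corresponding summand is obtained by cutting the path at the vertices $v_t$ with $t$ in some set $\Theta$. The first piece must lie in $I$. It has length zero exactly when $0\in\Theta$. No piece may contain a forbidden subpath. Thus the basis is indexed by the sets $\Theta$ with
\[
\Phi\subseteq\Theta\subseteq\{s,\dots,n-1\}.
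\]
The bar differential is the signed sum of the deletions of one element of $\Theta\setminus\Phi$. If some $t\in\{s,\dots,n-1\}$ lies outside $\Phi$, then deleting $t$ exhibits the summand as the cone of an isomorphism. The summand is then exact.

Such a $t$ always exists. If $s=0$, we take $t=0$. Suppose that $s\geq1$ and that $s,\dots,n-1$ all lie in $\Phi$. The arrow $\alpha_s$ enters $S$ from outside. As $S$ is lower, it is not a $y$-arrow. Hence $\alpha_{s+1}$ is an $x$-arrow. In particular, it is not a $y$-arrow, and by induction all of $\alpha_{s+1},\dots,\alpha_n$ are $x$-arrows. Then $v_n\preceq v_s$, so $v_n\in S$, a contradiction. This proves \eqref{vanishing}.

Now let $Y$ be the cone of $Q(\Gamma,e)\lxr\Gamma_S$. Its cohomology is bounded above and is annihilated by $e$. Since $e\Gamma\Lotimes_\Gamma N=eN=0$, the map $\Gamma\lxr Q(\Gamma,e)$ becomes invertible after applying $-\Lotimes_\Gamma N$. By \eqref{vanishing}, so does $\Gamma\lxr\Gamma_S$. Hence $Y\Lotimes_\Gamma N=0$. If $Y$ were not acyclic, its top nonzero cohomology $M$ would satisfy
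\[
0=M\otimes_{H^0(\Gamma)}N=M/MH^0(J),
\]
where the second equality uses $Me=0$. This is impossible, since $J$ is nilpotent. Thus $Q(\Gamma,e)\lxr\Gamma_S$ is a quasi-isomorphism.

By Proposition \ref{standard}(iii), $\D(\Gamma)/\LL_S\simeq\D(\Gamma_S)$. This identifies $\LL_T/\LL_S$ with $\Loc(e_T\Gamma_S)$, and Proposition \ref{standard}(i) completes the proof.
\end{proof}

\begin{prop}\label{notlower}
Let $S\subseteq T$ be clopen sets such that $T$ is lower and $S$ is not. Then $\LL_T/\LL_S$ is not triangle equivalent to the derived category of a ring.
\end{prop}
\begin{proof}
Choose $u\preceq v$ with $v\in S$ and $u\notin S$. Then $u\in T$. Put $e=e_S$. The complex $\Gamma e\Lotimes_{e\Gamma e}e\Gamma$ is computed by the bar construction with terms $\Gamma e\otimes_E(eJe)^{\otimes_Em}\otimes_Ee\Gamma$. Consider the element
\[
\zeta_m=y_{uv}\otimes x_{vv}^{\otimes m}\otimes x_{vu}
\]
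of degree $-m$. It is a cycle, since all products of adjacent factors are forbidden.

This element does not occur in the differential of any basis tensor. Indeed, the internal differential produces inner arrows, and multiplying two paths of positive length produces a factor of length at least two. Multiplying by an outer factor from $eE$ produces a tensor which starts or ends in $S$, whereas $\zeta_m$ starts and ends at $u$. Hence $\zeta_m$ is not a boundary.

We have $e_T\zeta_me_T=\zeta_m$, and $\Gamma$ is bounded. It follows that $e_TQ(\Gamma,e)e_T$ has nonzero cohomology in infinitely many degrees. By Proposition \ref{standard}(ii), the compact object $e_T\Gamma$ of $\LL_T/\LL_S$ has self-extensions in infinitely many degrees. This cannot happen for a perfect complex over a ring.
\end{proof}

\section{Recollements of derived module categories and posets}

We keep the notation of Section 4. For $p\leq q$ in $P$, we define ordinary algebras
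\[
A=H^0(\Gamma),\qquad A_{p,q}=e_q(A/Ae_pA)e_q,\qquad\text{where }e_r=e_{S_r}.
\]
Thus $A$ is given by the solid arrows of $\mathsf Q$, modulo the forbidden paths and the relations $ab=0$ and $a'b'=a''b''$. It has an ideal whose seventh power is zero and whose quotient is $E$. It is finite dimensional when $P$ is finite. Note that $A_{0,1}=A$, that $A_{p,p}=0$, and that $A_{p,q}\neq0$ for $p<q$.

\begin{thm}\label{main}
Let $p\leq q$ in $P$.
\begin{enumerate}
\item For each $r\in[p,q]$, the idempotent $e_r$ generates a stratifying ideal of $A_{p,q}$. The induced recollement of $\D(A_{p,q})$ has left term $A_{r,q}$ and right term $A_{p,r}$.
\item Every recollement of $\D(A_{p,q})$ by rings is equivalent to exactly one of these, and this gives an isomorphism of posets $\Rec(A_{p,q})\cong[p,q]$.
\end{enumerate}
In particular, $\Rec(A)\cong P$.
\end{thm}
\begin{proof}
We may assume that $p<q$. Put $R=\Gamma_{S_p,S_q}$. By Lemma \ref{discrete}(i), the projection $R\lxr H^0(R)=A_{p,q}$ is a quasi-isomorphism. Proposition \ref{lower} therefore gives equivalences
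\[
\D(A_{p,q})\simeq\D(R)\simeq\LL_{S_q}/\LL_{S_p}.
\]
For a clopen set $S$ with $S_p\subseteq S\subseteq S_q$, they match the objects $e_SA_{p,q}$, $e_SR$ and $e_S\Gamma$. Hence they induce an equivalence
\begin{equation}\label{third}
\D(A_{p,q})/\Loc(e_SA_{p,q})\simeq\LL_{S_q}/\LL_S,
\end{equation}
which sends $A_{p,q}$ to $e_q\Gamma$.

(i) Take $S=S_r$. By Proposition \ref{lower} and Lemma \ref{discrete}(i), the right hand side of \eqref{third} is equivalent to $\D(A_{r,q})$, with $e_q\Gamma$ corresponding to $A_{r,q}$. Thus $A_{p,q}$ has no self-extensions in the left hand side. By Example \ref{stratifying}, $e_r$ generates a stratifying ideal. The quotient of $A_{p,q}$ by this ideal is $A_{r,q}$, and $e_rA_{p,q}e_r=A_{p,r}$.

(ii) Consider a recollement of $\D(A_{p,q})\simeq\D(R)$ with left term $B$ and right term $C$, and put $X=j_!(C)$. We begin by determining $\Loc(X)$. The vertex $h=(H_p,0)$ lies in $S_q\setminus S_p$, and $h\preceq v$ for all $v\notin S_p$. So for all $u,v\in S_q\setminus S_p$ we have the basis path $x_{uh}y_{hv}$ of $R$. Its class in $H^0(R)$ is nonzero, since every path occurring in a boundary contains inner arrows. By \eqref{basic} and Lemma \ref{haslarge}, Proposition \ref{rigid}(i) applies to $X$. We conclude that
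\[
\Image j_!=\Loc(e_SA_{p,q})
\]
for a clopen set $S$ with $S_p\subseteq S\subseteq S_q$.

Next we show that $S=S_r$ for some $r$. We may assume that $S\neq S_q$. By \eqref{basic} and \eqref{third}, we have $\D(B)\simeq\LL_{S_q}/\LL_S$. Proposition \ref{notlower} shows that $S$ is lower, and then Proposition \ref{lower} gives
\[
\D(B)\simeq\D(R'),\qquad R'=\Gamma_{S,S_q}.
\]
The image of $B$ is a compact generator of $\D(R')$ without self-extensions. Every $u\in S_q$ satisfies $u\preceq({\uparrow}q,i)$ for all $i$. Since $S$ is lower and $S\neq S_q$, all five vertices $({\uparrow}q,i)$ lie in $S_q\setminus S$. Put $o=({\uparrow}q,0)$. For every $u\in S_q\setminus S$, the arrows $x_{ou}$ and $y_{uo}$ are nonzero in $H^0(R')$. Lemma \ref{haslarge} and Proposition \ref{rigid}(ii) now yield $H^{-1}(R')=0$. If $S$ were not of the form $S_r$, then Lemma \ref{discrete}(ii) with $H={\uparrow}q$ would give a nonzero class in $H^{-1}(R')$. Hence $S=S_r$ for some $r$, and $p\leq r\leq q$ by \eqref{order}.

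Finally, let $r,r'\in[p,q]$. If $r\leq r'$, then $\Loc(e_rR)\subseteq\Loc(e_{r'}R)$. Conversely, suppose that this inclusion holds. Tensoring over $R$ with the algebra of locally constant functions on $S_q\setminus S_p$ gives $S_r\setminus S_p\subseteq S_{r'}\setminus S_p$. Thus $r\leq r'$ by \eqref{order}.
\end{proof}

The one-element poset is realised by the zero ring. We obtain the following characterisation.

\begin{cor}\label{char}
A poset is isomorphic to $\Rec(A)$ for some ring $A$ if and only if it is bounded. A finite poset is isomorphic to $\Rec(A)$ for some finite dimensional $k$-algebra $A$ if and only if it is bounded.
\end{cor}

Since Theorem \ref{main} applies to all the outer terms, it also describes the stratifications.

\begin{cor}\label{strat}
Let $p<q$ in $P$. The algebra $A_{p,q}$ is derived simple if and only if $q$ covers $p$. Up to derived equivalence of the factors, the sequences of factors of the finite stratifications of $\D(A_{p,q})$ are exactly the sequences
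\[
A_{p_0,p_1},\ A_{p_1,p_2},\ \dots,\ A_{p_{n-1},p_n},
\]
where $p=p_0<p_1<\dots<p_n=q$ is a finite maximal chain of $[p,q]$.
\end{cor}
\begin{proof}
The first statement is immediate from Theorem \ref{main}(ii). A stratification of length at least two begins with a nontrivial recollement. By the theorem, its right and left terms are derived equivalent to $A_{p,r}$ and $A_{r,q}$, for some $p<r<q$. By induction on the length, their stratifications give maximal chains of $[p,r]$ and $[r,q]$. The union of these is a maximal chain of $[p,q]$. Conversely, given a finite maximal chain, we apply Theorem \ref{main}(i) successively at $p_1,\dots,p_{n-1}$.
\end{proof}

\begin{exam}
(i) Let $P=\{0,p,q,1\}$, with $p$ and $q$ incomparable. Then $\F$ has four elements, and there are six lower subsets of $V$. Besides the four sets $S_r$, these are $S_p\cap S_q$ and $S_p\cup S_q$. The first is excluded by a zero relation from (Q3), and the second by a commutativity relation from (Q4).

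(ii) Let $P=\{0,p,p',q,q',1\}$, where $p$ and $p'$ lie below both $q$ and $q'$, and there are no other relations among these four elements. Then $A$ is finite dimensional and all recollements of $\D(A)$ are induced by idempotent elements, but $\Rec(A)$ is not a lattice.

(iii) Let $P$ be obtained from chains of lengths $n_1,\dots,n_s\geq2$ by identifying their least elements and identifying their greatest elements. Then $A$ is finite dimensional, and the lengths of its stratifications are exactly $n_1,\dots,n_s$.

(iv) Let $P$ be the real unit interval. Then any two recollements of $\D(A)$ are comparable, and no iterated outer term is derived simple.
\end{exam}

\begin{rem}
For finite $P$, one can also arrange that the factors of a stratification determine its chain. Enumerate $\F$ as $F_1,\dots,F_m$. Enlarge $V$ to the set of pairs $(F_j,i)$ with $0\leq i<5\cdot2^j$, keeping the definitions of $\preceq$, $S_r$ and (Q1)--(Q4). The additional vertices carry only $x$-arrows and $y$-arrows, and all proofs remain valid. The number of simple $A_{p,q}$-modules is now the sum of $5\cdot2^j$ over those $j$ with ${\uparrow}q\subseteq F_j\subseteq H_p$. For $p<q$, this number determines ${\uparrow}q$ and $H_p$, and hence $p$ and $q$. The algebras $A_{p,q}$ with $p<q$ are then pairwise not derived equivalent.
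\end{rem}

\begin{rem}\label{limits}
The algebra in the second part of Corollary \ref{char} cannot in general be chosen of finite global dimension. Over such an algebra, every recollement extends indefinitely in both directions by further adjoints (\cite{AKLY1}). Passing from $\Image j_!$ to $\Image i_*$ is then an anti-automorphism of $\Rec(A)$, so this poset is self-dual. We do not determine which posets occur for algebras of finite global dimension, nor which occur for recollements of bounded derived categories.
\end{rem}

\end{document}
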